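\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[OT2, T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cy}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\contr}{\operatorname{contr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tors}{\operatorname{tors}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title[Tamagawa numbers with given torsion]{The Tamagawa numbers of elliptic curves with given torsion over global function fields}
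\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which integers occur as Tamagawa numbers $c(E)$ of non-isotrivial elliptic curves over global function fields with a given constant field and a given torsion subgroup $T$. They are exactly the positive multiples of an explicit integer, the product of the widths of the cusps of a modular curve. There is no restriction on the genus, on the characteristic, or on $T$. Outside eight families, all with $|T| \le 12$, both $c(E)/|T|^2$ and $\Reg(E) \cdot c(E)/|T|^2$ are integers. We deduce the conjecture of Angdinata and Melistas on the integrality of Birch--Swinnerton-Dyer quotients, and we find the exact list of denominators of these quotients in each characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k = \F_q$ is a finite field of characteristic $p$, and $K$ is a global function field of genus $g$ whose field of constants is exactly $k$. Given an elliptic curve $E/K$ and a place $v$, write $E^0(K_v)$ for the group of local points that reduce to non-singular points of a minimal equation, and put $\Phi_v := E(K_v)/E^0(K_v)$. The order of $\Phi_v$ is denoted by $c_v(E)$, and $c(E) := \prod_v c_v(E)$ is the \emph{Tamagawa number}. The curve $E$ is \emph{non-isotrivial} if $j(E) \notin k$.

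The Birch--Swinnerton-Dyer (BSD) formula sets $c(E)$ against the square of the order of the torsion subgroup. Let $r$ be the order of the zero of $L(E, s)$ at $s = 1$, and let $L^*(E)$ be the value of $L(E, s)/(1 - q^{1 - s})^r$ there. Let $\Reg(E) \in \Q$ be the regulator, with heights divided by $\log q$, and let $12h$ be the degree of the minimal discriminant. If the Tate--Shafarevich group $\Sha(E)$ is finite, then the \emph{BSD quotient} $S(E)$ satisfies
\begin{equation}
\label{eq:bsd}
S(E) := \frac{q^{h + g - 1} \cdot L^*(E)}{\Reg(E)} = \frac{|\Sha(E)| \cdot c(E)}{|E(K)_{\tors}|^2}.
\end{equation}

Over number fields, the cancellation between torsion and Tamagawa numbers has been investigated by Lorenzini \cite{Lor11, Lor25}, by Najman \cite{Naj17}, and by others. The closest work to ours is that of Angdinata and Melistas \cite{AM26}. For $K = k(t)$, they use explicit parameterisations to find the largest divisor of $c(E)$ forced by each possible torsion subgroup $T$. They deduce that $|T|^2 \mid c(E)$ when $p \ge 5$ and $|T| \ge 5$ \cite[Theorems 1.2 and 1.3]{AM26}. For general $K$, they show that a point of prime order $\ell \ne p$ with $5 \le \ell \le 101$ forces $\ell^2 \mid c(E)$ \cite[Theorem 1.4]{AM26}. They suggest that the divisibility by $|T|^2$ may hold over general $K$, and they conjecture that $S(E) \in \Z[\frac16]$ for every non-isotrivial $E/K$ with $\Sha(E)$ finite \cite[Conjecture 1.5]{AM26}.

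Our first result gives the divisibility by $|T|^2$ in every genus and every characteristic. We write $\Cy_n$ for a cyclic group with $n$ elements.

\begin{theorem}
\label{thm:square}
Let $E/K$ be a non-isotrivial elliptic curve, and let $T := E(K)_{\tors}$. Define $\delta = \delta(T, p)$ by the table
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
T & \Cy_2 & \Cy_3 & \Cy_4 & \Cy_4 & \Cy_2 \oplus \Cy_2 & \Cy_6 & \Cy_6 & \Cy_6 \oplus \Cy_2 \\
\hline
p & \text{any} & \text{any} & \ne 2 & 2 & \ne 2 & 2 & 3 & 3 \\
\hline
\delta & 2 & 3 & 2 & 4 & 2 & 3 & 2 & 2 \\
\hline
\end{array}
$$
and by $\delta := 1$ in all other cases. Then
$$ \frac{\delta \cdot c(E)}{|T|^2} \in \Z \qquad \text{and} \qquad \frac{\delta \cdot \Reg(E) \cdot c(E)}{|T|^2} \in \Z. $$
For each column and each $k$ of the stated characteristic, there are $K$ and $E/K$ in that family such that $c(E)/|T|^2$ has denominator exactly $\delta$.
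\end{theorem}

\begin{remark}
Ulmer bounded the denominator of $\Reg(E)/|T|^2$ by the discriminant of the trivial lattice \cite[Proposition 9.1]{Ulm14}. The version with $c(E)$ in place of this discriminant is asserted in \cite[Section 3.2]{Ulm19}, and a counterexample is given in \cite[Remark 1.1]{AM26}. For non-isotrivial elliptic curves, Theorem \ref{thm:square} shows that the assertion is nevertheless true outside the eight families.
\end{remark}

For large $T$, much more than $|T|^2$ divides $c(E)$. By the Weil pairing, any finite subgroup of $E(K)$ has the form
$$ T \cong \Cy_n \oplus \Cy_m, \qquad m \mid n, \qquad m \mid q - 1. $$
Call such a group \emph{admissible}. Note that $p$ may divide $n$. A \emph{width} of $T$ is a positive integer $w$ with $m \mid w \mid n$ and $p \nmid n/w$. For each width, put
$$ N(w) := m^2 \cdot \varphi(w/m) \cdot \varphi(n/w) \prod_{\ell \mid m, \ \ell \nmid n/m} (1 - \ell^{-2}), $$
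where $\ell$ runs over primes. Let $U(w)$ be the subgroup of $(\Z/w\Z)^\times \times (\Z/\frac{mn}{w}\Z)^\times$ generated by $(-1, -1)$ and $(1, q)$, and define
$$ c(T, q) := \prod_w w^{N(w)/|U(w)|}. $$

\begin{theorem}
\label{thm:values}
Let $k = \F_q$ be any finite field, and let $T$ be any admissible group.
\begin{enumerate}
\item If $E/K$ is non-isotrivial and $T$ embeds in $E(K)$, then $c(T, q)$ divides $c(E)$.
\item For every integer $M \ge 1$, there are a global function field $K$ with constant field $k$ and a non-isotrivial elliptic curve $E/K$ such that
$$ E(K)_{\tors} \cong T \qquad \text{and} \qquad c(E) = M \cdot c(T, q). $$
\end{enumerate}
\end{theorem}

For instance, a point of any order $n \ge 3$ forces $n^{\varphi(n)/2} \mid c(E)$. For every odd prime $\ell$, including $\ell = p$, the optimal divisor is
$$ c(\Cy_\ell, q) = \ell^{(\ell - 1)/2}. $$
Each entry in the table of \cite[Theorem 1.3]{AM26} is the greatest common divisor of the $c(T, q)$ over the values of $q$ allowed in its row.

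\begin{remark}
The field $K$ cannot be fixed in advance in Theorem \ref{thm:values}(2). Suppose that $q = 2$ and $\Cy_7 \subseteq E(K)$. At a place $v$ of degree one, $E^0(K_v)$ is an extension of a group of order at most $5$ by a pro-$2$ group, so $7 \mid c_v(E)$. If $K$ has four such places, then the value $c(\Cy_7, 2) = 7^3$ is not attained over $K$.
\end{remark}

Our last result proves \cite[Conjecture 1.5]{AM26} in a sharp form. The finiteness of $\Sha(E)$ is a hypothesis of that conjecture, and it remains one here.

\begin{theorem}
\label{thm:quotient}
Let $E/K$ be a non-isotrivial elliptic curve with $\Sha(E)$ finite. Then $\delta \cdot S(E) \in \Z$, and in particular $S(E) \in \Z[\frac16]$. In characteristic $p$, the set of denominators of the numbers $S(E)$ is exactly
$$ \{1, 2, 3\} \quad \text{if} \ p \ne 2, \qquad\qquad \{1, 2, 3, 4\} \quad \text{if} \ p = 2, $$
and each of them already occurs over $\F_p(t)$.
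\end{theorem}

The starting point is that $E$ defines a surjection onto a modular curve, so that every cusp lies under a place of bad reduction. This idea has a precedent for semistable complex elliptic surfaces with a section of prime order. There Miranda \cite{Mir92} found which fibre components the section meets, and his theorem implies the complex analogue of the divisibility by $\ell^{(\ell - 1)/2}$. Miranda and Stiller \cite{MS93} reproved and extended his theorem by pulling back from the modular surface. The characters $\chi$ and $\psi$ below generalise their component numbers and root of unity numbers.

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:arbitrary} counts the cusps and shows that they all occur, and Section \ref{sec:prescribed} constructs curves with prescribed Tamagawa number. Section \ref{sec:exceptional} isolates the eight families and treats the regulator. Section \ref{sec:quotients} computes some non-integral BSD quotients, and Section \ref{sec:proofs} assembles the proofs.

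\section{Background}
\label{sec:background}

Let $F := k(j)$ be a rational function field, and let $A/F$ be the elliptic curve
$$ y^2 + xy = x^3 - \frac{36}{j - 1728}x - \frac{1}{j - 1728}. $$
In every characteristic it has $j$-invariant $j$ \cite[Proposition III.1.4]{Sil09}, and it has split multiplicative reduction at $j = \infty$. The following theorem expresses the geometric irreducibility of modular curves and of their Igusa covers. See also \cite[Corollaries 10.9.2 and 12.6.2]{KM85}.

\begin{theorem}[Igusa \cite{Igu59, Igu68}]
\label{thm:igusa}
Let $n = p^a n_0$ with $p \nmid n_0$. The action on $A(\overline F)[n] \cong \Cy_{n_0} \oplus \Cy_{n_0} \oplus \Cy_{p^a}$ induces a surjection
$$ \Aut(\overline F/\overline k(j)) \longrightarrow \big(\SL_2(\Z/n_0\Z) \times (\Z/p^a\Z)^\times\big)/\{\pm 1\}. $$
\end{theorem}

Next we recall Tate uniformisation \cite[Chapter V]{Sil94}. Let $v$ be a pole of $j(E)$. There is a unique $Q \in K_v$ with $v(Q) = -v(j(E))$ such that $E$ becomes isomorphic to the Tate curve with parameter $Q$ over a separable extension $L/K_v$ of degree at most $2$. The isomorphism is unique up to sign, and it is defined over $K_v$ if the reduction is split multiplicative. Hence $E(\overline K_v) \cong \overline K_v^\times/Q^\Z$, and there is a homomorphism
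$$ \nu : E(\overline K_v) \to \Q/\Z, \qquad u \mapsto v(u)/v(Q). $$
The torsion subgroup of $\ker \nu$ is $\overline k^\times$. For $p \nmid m$, we fix the sign of the Weil pairing $e_m$ so that
\begin{equation}
\label{eq:weil}
e_m(\zeta, P) = \zeta^{m\nu(P)}, \qquad \zeta \in \mu_m, \quad P \in E[m].
\end{equation}
The next lemma applies whether the reduction is split, non-split, or additive.

\begin{lemma}
\label{lem:local}
If $v$ is a pole of $j(E)$, then $\nu$ induces a homomorphism $\Phi_v \to \Q/\Z$.
\end{lemma}

\begin{proof}
By the N\'eron mapping property, the base change of the N\'eron model of $E/K_v$ to the integers of $L$ maps to the N\'eron model of $E/L$. This homomorphism respects identity components, so $E^0(K_v) \subseteq E^0(L)$. The latter group is the image of the units of $L$ \cite[Section V.4]{Sil94}, on which $\nu$ vanishes.
\end{proof}

The height pairing that defines $\Reg(E)$ is given by Shioda's formula \cite[Theorem 8.6]{Shi90}. In terms of intersection numbers of sections, it reads
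\begin{equation}
\label{eq:height}
\langle P, P' \rangle = h + (P \cdot O) + (P' \cdot O) - (P \cdot P') - \sum_v \deg(v) \contr_v(P, P'),
\end{equation}
where $(P \cdot P) = -h$. The term $\contr_v(P, P')$ depends only on the images of $P$ and $P'$ in $\Phi_v$, and it vanishes if either image does. Modulo $\Z$, it is a symmetric bilinear form on $\Phi_v$. If $P$ is non-zero in $\Phi_v$, then $\contr_v(P, P)$ is $\frac12$ for the types $\I_2$ and $\mathrm{III}$, is $\frac23$ for the type $\mathrm{IV}$, and is $\frac43$ for the type $\mathrm{IV}^*$.

For non-isotrivial $E$ with conductor $\mathfrak n$, the function $L(E, s)$ is a polynomial in $q^{-s}$ of degree $\deg \mathfrak n + 4g - 4$, with integer coefficients and constant term $1$. Its inverse roots have absolute value $q$, and it satisfies a functional equation under $s \mapsto 2 - s$. An account of these facts, and of the BSD conjecture, is given in \cite[Lecture 1]{Ulm11}.

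\begin{theorem}[Tate \cite{Tat66}, Milne \cite{Mil75}, Kato and Trihan \cite{KT03}]
\label{thm:bsd}
The group $\Sha(E)$ is finite if and only if $E(K)$ has rank $r$, and in that case \eqref{eq:bsd} holds. These conditions are invariant under isogeny, and they hold if $K = k(t)$ and $h = 1$.
\end{theorem}

When $\Sha(E)$ is finite, its order is a square, since it is the Brauer group of the elliptic surface \cite[Theorem 1]{LLR05}. Finally, we need a standard approximation lemma.

\begin{lemma}
\label{lem:krasner}
Let $V$ be a non-empty finite set of places of a global field $K_0$. For each $v \in V$, let $L_v/(K_0)_v$ be a separable field extension of degree $D$. Then there is a separable field extension $K/K_0$ of degree $D$ with $K \otimes_{K_0} (K_0)_v \cong L_v$ for all $v \in V$.
\end{lemma}

\begin{proof}
Choose a monic defining polynomial for each $L_v$. By weak approximation, some monic $G \in K_0[X]$ of degree $D$ is close to all of them. By Krasner's lemma, $K := K_0[X]/(G)$ has the required completions.
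\end{proof}

\section{Arbitrary torsion}
\label{sec:arbitrary}

Fix an admissible group $T \cong \Cy_n \oplus \Cy_m$, and write $n = p^a n_0$ with $p \nmid n_0$. Fix also a perfect alternating pairing $e : T[m] \times T[m] \to \mu_m \subseteq k^\times$. If $T$ is given as a subgroup of $E(K)$, then $e$ is taken to be the Weil pairing. We describe the cusps in the classical way, through level structures on the Tate curve \cite[Chapter 10]{KM85}.

Let $\PP$ be the set of pairs $(\chi, \psi)$, where $\chi : T \to \Q/\Z$ is a homomorphism and $\psi : \ker \chi \to \overline k^\times$ is an injective homomorphism, such that
\begin{equation}
\label{eq:pair}
e(P, P') = \psi(P)^{m\chi(P')}, \qquad P \in T[m] \cap \ker \chi, \quad P' \in T[m].
\end{equation}
A \emph{cusp} of $T$ is an orbit in $\PP$ under the two operations
$$ (\chi, \psi) \mapsto (-\chi, \psi^{-1}), \qquad (\chi, \psi) \mapsto (\chi, \psi^q), $$
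and its \emph{width} is the order of $\chi$. Call a character $\chi \in \widehat T := \Hom(T, \Q/\Z)$ \emph{cuspidal} if its kernel is cyclic of order prime to $p$. By duality, this says that $\widehat T/\langle \chi \rangle$ is cyclic of order prime to $p$. Fix a basis $\alpha, \beta$ of $\widehat T$, of orders $n$ and $m$.

\begin{lemma}
\label{lem:count}
A character is the first entry of a pair in $\PP$ if and only if it is cuspidal. The width of any cusp is a width of $T$, and for each width $w$ of $T$ there are exactly $N(w)/|U(w)|$ cusps of width $w$.
\end{lemma}

\begin{proof}
If $(\chi, \psi) \in \PP$, then $\chi$ is cuspidal because $\psi$ is injective. Conversely, let $\chi$ be cuspidal of order $w$, so that $H := \ker \chi$ has order $mn/w$. The restriction of $\chi$ to $T[m] \cong \Cy_m \oplus \Cy_m$ has cyclic kernel and cyclic image, so both have order $m$. Thus $m \mid w \mid n$ and $p \nmid n/w$. Choose $P' \in T[m]$ with $\chi(P') = 1/m$. Then \eqref{eq:pair} says that $\psi$ extends the isomorphism $e(\cdot, P') : H[m] \to \mu_m$. There are $\varphi(mn/w)/\varphi(m)$ injective characters $\psi$ that do so.

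We claim that $N(w)$ is the product of this number and the number of characters of order $w$ with cyclic kernel. All three quantities are multiplicative over the primary parts of $T$, so assume that $n$ is a power of a prime $\ell$. If $m = 1$, then every kernel is cyclic. If $m > 1$, then $x\alpha + y\beta$ has cyclic kernel exactly when $x$ or $y$ is prime to $\ell$. The number of characters of order $w$ with cyclic kernel is therefore
$$
\begin{cases}
\varphi(w) & \text{if} \ m = 1, \\
m^2(1 - \ell^{-2}) & \text{if} \ 1 < m = n, \\
m\varphi(w) & \text{if} \ 1 < m < n \ \text{and} \ w \in \{m, n\}, \\
\varphi(m)\varphi(w) & \text{if} \ 1 < m < w < n.
\end{cases}
$$
Multiplying by $\varphi(mn/w)/\varphi(m)$ gives $N(w)$ in each case.

Hence $\PP$ contains $N(w)$ pairs with $\chi$ of order $w$. The group $U(w)$ acts freely on them by $(x, y) \cdot (\chi, \psi) = (x\chi, \psi^y)$, and its orbits are the cusps of width $w$.
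\end{proof}

\begin{example}
Let $T = \Cy_{12}$ and $p \ge 5$. If $d_3$ and $d_4$ are the orders of $q$ modulo $3$ and $4$, then
$$ c(T, q) = 12^2 \cdot 6 \cdot 4^{2/d_3} \cdot 3^{2/d_4} \cdot 2. $$
This is the value $12^4$ of \cite{AM26} when $q \equiv 11 \bmod 12$, and it is $12^5$ when $q \equiv 1 \bmod 12$.
\end{example}

Let $\II$ be the set of injective homomorphisms $\iota : T \to A(\overline F)$ that carry $e$ to the Weil pairing. The group $\Aut(\overline F/F)$ acts on $\II$, since $\mu_m \subseteq k$. Embed $\overline F$ in an algebraic closure $\Omega$ of $k((1/j))$, and fix a Galois-equivariant uniformisation $A(\Omega) \cong \Omega^\times/Q^\Z$. Here $Q$ is a uniformiser of $k((1/j))$. By \eqref{eq:weil}, there is a map
$$ \pi : \II \to \PP, \qquad \iota \mapsto (\nu \circ \iota, \ \iota|_{\ker(\nu \circ \iota)}). $$

\begin{lemma}
\label{lem:level}
\leavevmode
\begin{enumerate}
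\item The map $\pi$ is surjective. If $\pi(\iota) = (\chi, \psi)$, then the fibre through $\iota$ consists of the maps $\iota \cdot (\lambda \circ \chi)$ for $\lambda \in \Hom(\chi(T), \overline k^\times)$.
\item The group $\Aut(\overline F/\overline k(j))$ acts transitively on $\II/\{\pm 1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\chi, \psi) \in \PP$. Any homomorphism $T \to \Omega^\times/Q^\Z$ that induces $(\chi, \psi)$ is injective, and it respects the pairings by \eqref{eq:weil} and \eqref{eq:pair}. To obtain one, extend $\psi$ to a character $\widetilde\psi : T \to \overline k^\times$, choose an $n$-th root $Q_n$ of $Q$, and send $P$ to $\widetilde\psi(P) Q_n^{n\chi(P)}$. Any two differ by a homomorphism $T/\ker \chi \to \overline k^\times$. This proves (1).

For (2), by Theorem \ref{thm:igusa} it suffices to show that $\SL_2(\Z/n_0\Z) \times (\Z/p^a\Z)^\times$ is transitive on $\II$. This is clear on the $p$-part, so assume that $n = n_0$. Let $P_1, P_2$ be a basis of $T$, of orders $n$ and $m$. Choose a primitive $n$-th root of unity $\xi$ with $\xi^{n/m} = e(\frac nm P_1, P_2)$. Given $\iota \in \II$, choose $R \in A[n]$ with $e_n(\iota P_1, R) = \xi$, and write $\iota P_2 = \frac nm(x \cdot \iota P_1 + yR)$. Compatibility with $e$ gives $y \equiv 1 \bmod m$. After replacing $R$ by $x \cdot \iota P_1 + R$, we have $\iota P_2 = \frac nm R$. Thus $\iota$ is determined by a basis $(\iota P_1, R)$ of $A[n]$ with Weil pairing $\xi$, and $\SL_2(\Z/n\Z)$ is transitive on such bases.
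\end{proof}

Now let $E/K$ be non-isotrivial with $T \subseteq E(K)$, and let $v$ be a pole of $j(E)$. Uniformisation at $v$ gives a pair $(\chi, \psi) \in \PP$, where $\chi := \nu|_T$ and $\psi$ is the inclusion of $\ker \chi$ in $\overline k^\times$. The pair depends on the sign of the uniformisation and on a $k$-embedding of $\overline k$ in $\overline K_v$. Changing these choices applies the two operations above, so the orbit of the pair depends only on $v$. We call it the \emph{cusp of $v$}.

\begin{proposition}
\label{prop:cusps}
Let $E/K$ be a non-isotrivial elliptic curve with $T \subseteq E(K)$. Then every cusp of $T$ is the cusp of some pole of $j(E)$, and $c(T, q)$ divides $c(E)$.
\end{proposition}

\begin{proof}
Identify $j$ with $j(E)$, and view $K$ as a finite, possibly inseparable, extension of $F$ inside $\overline F$. Choose an isomorphism $\theta : E \to A$ over $\overline F$, so that $\theta|_T \in \II$. Let $(\chi, \psi) \in \PP$. By Lemma \ref{lem:level}, there are $\iota \in \II$ and $\sigma \in \Aut(\overline F/F)$ with $\pi(\iota) = (\chi, \psi)$ and $\sigma \circ \theta|_T = \pm\iota$.

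The embedding $\sigma : K \to \Omega$ defines a pole $v$ of $j(E)$, and it identifies $\Omega$ with $\overline K_v$. The conjugate $\theta^\sigma$ is an isomorphism from $E \times_{K, \sigma} \Omega$ to $A$, and it sends $P \in T$ to $\sigma(\theta(P)) = \pm\iota(P)$. Hence the cusp of $v$ is the orbit of $(\chi, \psi)$.

By Lemma \ref{lem:local}, the width of the cusp of $v$ divides $c_v(E)$. Distinct cusps come from distinct places, so the product of the widths of all cusps divides $c(E)$. By Lemma \ref{lem:count}, this product is $c(T, q)$.
\end{proof}

\begin{example}
If $n \ge 3$ and $\Cy_n \oplus \Cy_n \subseteq E(K)$, then $n^d \mid c(E)$ for $d = |\SL_2(\Z/n\Z)|/2n$. For $n = 7$ this gives $7^{24} \mid c(E)$.
\end{example}

\section{Prescribed torsion}
\label{sec:prescribed}

We keep the notation of Section \ref{sec:arbitrary}. The first step is to construct a curve over the function field of the modular curve itself.

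\begin{proposition}
\label{prop:universal}
There are a global function field $K_0$ with constant field $k$ and a non-isotrivial elliptic curve $E/K_0$ with $E(K_0)_{\tors} \cong T$, such that:
\begin{enumerate}
\item every cusp of $T$ is the cusp of exactly one pole of $j(E)$;
\item if the cusp of $v$ has width $w$, then $E$ has split multiplicative reduction of type $\I_w$ over some finite separable extension $L_v/(K_0)_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_1 := k(j^{1/p^a})$. Over $F_1$, the curve $A$ is an $a$-fold Frobenius pullback of an ordinary curve. Its geometric $p^a$-torsion is the \'etale kernel of the iterated Verschiebung, so all of $A(\overline F)[n]$ is defined over the separable closure $F_1^{\mathrm s}$.

Fix $\iota_0 \in \II$. Let $H$ be the stabiliser of $\{\pm\iota_0\}$ in $\operatorname{Gal}(F_1^{\mathrm s}/F_1) = \Aut(\overline F/F)$, and let $K_0 \subseteq F_1^{\mathrm s}$ be its fixed field. By Lemma \ref{lem:level}(2), the $F_1$-embeddings of $K_0$ in $\overline F$ correspond to the elements of $\II/\{\pm 1\}$, and $K_0$ has constant field $k$. Define $\varepsilon : H \to \{\pm 1\}$ by $\sigma\iota_0 = \varepsilon(\sigma)\iota_0$ if $n \ge 3$, and let $\varepsilon$ be trivial otherwise. Let $E/K_0$ be the quadratic twist of $A$ by $\varepsilon$. Then $\iota_0$ identifies $T$ with a subgroup of $E(K_0)$.

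The completion of $F_1$ at infinity is $F_\infty := k((Q^{1/p^a}))$. The poles of $j(E)$ correspond to the orbits of the absolute Galois group of $F_\infty$ on $\II/\{\pm 1\}$. As in the proof of Proposition \ref{prop:cusps}, the cusp of the pole given by $\iota$ is the orbit of $\pi(\iota)$.

The inertia group of $F_\infty$ fixes $\overline k$. Since $Q_n$ is an $n_0$-th root of a uniformiser of $F_\infty$, the inertia group multiplies $Q_n$ by all $n_0$-th roots of unity. By Lemma \ref{lem:level}(1), its orbits on $\II$ are therefore the fibres of $\pi$. A Frobenius element acts on $\PP$ by $(\chi, \psi) \mapsto (\chi, \psi^q)$. This proves (1).

Let $v$ be the pole given by $\iota$, let $w$ be the width of its cusp, and put $L_v := F_\infty(\iota(T))$. The absolute Galois group of $L_v$ fixes $\iota$, so $L_v$ contains $(K_0)_v$, and $E \cong A$ over $L_v$. The ramification index of $L_v/F_\infty$ is the size of the inertia orbit of $\iota$, which is $|\Hom(\Cy_w, \overline k^\times)| = w/p^a$. Hence $Q$ has valuation $w$ in $L_v$, which proves (2).

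Finally, let $T' := E(K_0)_{\tors} \cong \Cy_{n'} \oplus \Cy_{m'}$. At every pole, (2) gives
$$ \nu(T') \subseteq \tfrac1w\Z/\Z = \nu(T). $$
By Proposition \ref{prop:cusps} and Lemma \ref{lem:count}, the groups $T$ and $T'$ thus have the same set of widths. Comparing the largest widths gives $n = n'$, and comparing the smallest then gives $p^a m = p^a m'$. Hence $T' = T$.
\end{proof}

\begin{example}
Suppose that $mn_0 \ge 5$. At an additive place, $E^0$ is a pro-$p$ group of index at most $4$, so $E/K_0$ has no such places. At a pole $v$, the extension $L_v/(K_0)_v$ is cut out by $\varepsilon$. It is unramified because both $E$ and $A$ have multiplicative reduction. Thus $E$ has type $\I_w$ at $v$, and $c_v(E) = w$ by Lemma \ref{lem:local}. In this case $c(E) = c(T, q)$ already over $K_0$.
\end{example}

In general $E/K_0$ has additive places. They can be removed by a base change in which no pole of $j(E)$ splits.

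\begin{proposition}
\label{prop:multiples}
Let $E/K_0$ be as in Proposition \ref{prop:universal}, and let $M \ge 1$. There is a finite separable extension $K/K_0$ with constant field $k$, such that $E(K)_{\tors} \cong T$ and $c(E/K) = M \cdot c(T, q)$.
\end{proposition}

\begin{proof}
A local field has separable totally ramified extensions of every degree, given by Eisenstein polynomials with non-zero linear term. For each pole $v$ of $j(E)$, take $L_v$ from Proposition \ref{prop:universal}. For exactly one pole, replace $L_v$ by a separable totally ramified extension of it of degree $M$. At every other bad place $v$ the reduction is potentially good, so choose a finite separable $L_v/(K_0)_v$ over which it is good.

Enlarge the fields $L_v$ by unramified extensions so that they all have the same degree $D$ over $(K_0)_v$. This does not change their reduction types. Choose a place $v_1$ of good ordinary reduction, and let $L_{v_1}/(K_0)_{v_1}$ be separable and totally ramified of degree $D$. Let $K$ be the field given by Lemma \ref{lem:krasner}.

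Since $v_1$ is totally ramified, $K$ has constant field $k$. The curve $E/K$ has exactly one bad place for each cusp. It is split of type $\I_w$ there, except at one place, where it is split of type $\I_{Mw}$. Hence $c(E/K) = M \cdot c(T, q)$.

At a place of good ordinary reduction in characteristic $p$, reduction is injective on all geometric torsion points. Indeed, $E[d]$ is finite and flat for every $d$, so reduction is surjective on its geometric points, and both fibres have the same number of them. Thus if $P \in E(K)_{\tors}$, then $K_0(P)/K_0$ is unramified at $v_1$. It is also totally ramified there, so $P \in E(K_0)$.
\end{proof}

\section{Exceptional torsion}
\label{sec:exceptional}

The two factors of $|T|$ in Theorem \ref{thm:square} come from two disjoint sets of places.

\begin{lemma}
\label{lem:two}
Let $T$ be admissible. There are sets $\Sigma_1$ and $\Sigma_2$ of cuspidal characters with $\Sigma_1 \cap \pm\Sigma_2 = \varnothing$, such that $\Sigma_1$ generates $\widehat T$ and $\Sigma_2$ generates a subgroup of index $\delta(T, p)$.
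\end{lemma}

\begin{proof}
A character of order $n$ generates a direct summand of $\widehat T$ with quotient $\Cy_m$, so it is cuspidal. If $n = 1$, take both sets to be empty. If $\varphi(n) > 2$, choose a unit $i \not\equiv \pm 1 \bmod n$, and take
$$ \Sigma_1 := \{\alpha, \alpha + \beta\}, \qquad \Sigma_2 := \{i\alpha, i\alpha + \beta\}. $$
Otherwise $n \in \{2, 3, 4, 6\}$, and we use the following table, in which $p \nmid m$ is understood.
$$
\begin{array}{|c|c|c|c|c|}
\hline
(n, m) & p & \Sigma_1 & \Sigma_2 & \text{index} \\
\hline
(2, 1), (3, 1) & \text{any} & \alpha & \varnothing & n \\
(4, 1) & \ne 2 & \alpha & 2\alpha & 2 \\
(4, 1) & 2 & \alpha & \varnothing & 4 \\
(6, 1) & \ne 2, 3 & \alpha & 2\alpha, \ 3\alpha & 1 \\
(6, 1) & 2 & \alpha & 3\alpha & 3 \\
(6, 1) & 3 & \alpha & 2\alpha & 2 \\
(2, 2) & \text{any} & \alpha, \ \beta & \alpha + \beta & 2 \\
(4, 2) & \text{any} & \alpha, \ \beta & \alpha + \beta, \ 2\alpha + \beta & 1 \\
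(6, 2) & \ne 3 & \alpha, \ \alpha + \beta & 2\alpha + \beta, \ 3\alpha & 1 \\
(6, 2) & 3 & \alpha, \ \alpha + \beta & 2\alpha + \beta & 2 \\
(6, 3) & \text{any} & \alpha, \ \alpha + \beta & \alpha - \beta, \ 3\alpha + \beta & 1 \\
(3, 3), (4, 4), (6, 6) & \text{any} & \alpha, \ \alpha + \beta & \alpha - \beta, \ \beta & 1 \\
\hline
\end{array}
$$
For each listed character $\chi$, the group $\widehat T/\langle \chi \rangle$ is cyclic of order prime to $p$.
\end{proof}

\begin{proposition}
\label{prop:square}
Let $E/K$ be a non-isotrivial elliptic curve with torsion subgroup $T$, and let $\delta := \delta(T, p)$. Let $T_0 \subseteq T$ be any subgroup, and let $T_{0, v}$ be its image in $\Phi_v$. Then $|T_0|^2$ divides $\delta \prod_v |T_{0, v}|$. In particular, $|T|^2$ divides $\delta \cdot c(E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:count} and Proposition \ref{prop:cusps}, for each $\chi \in \Sigma_i$ there is a pole of $j(E)$ at which $\nu|_T = \pm\chi$. Let $V_i$ consist of one such pole for each $\chi \in \Sigma_i$. By Lemma \ref{lem:two}, the sets $V_1$ and $V_2$ are disjoint. By Lemma \ref{lem:local}, the kernel of $T_0 \to \prod_{v \in V_i} T_{0, v}$ is annihilated by $\Sigma_i$. It is therefore trivial for $i = 1$, and its order divides $\delta$ for $i = 2$. Multiplying the two resulting divisibilities gives the claim.
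\end{proof}

The next proof is a variant of the lattice argument of \cite[Proposition 9.1]{Ulm14}. The factors $\deg(v)$ in \eqref{eq:height} can make the pairing on the component groups degenerate, and Proposition \ref{prop:square} compensates for this.

\begin{proposition}
\label{prop:regulator}
In the same notation, $\delta \cdot \Reg(E) \cdot c(E)/|T|^2 \in \Z$.
\end{proposition}

\begin{proof}
Let $R_v \subseteq \Phi_v$ be the radical of the form $\deg(v)\contr_v \bmod \Z$. The sum of these forms is non-degenerate on $\Psi := \bigoplus_v \Phi_v/R_v$. Let $\overline T \subseteq \Gamma$ be the images of $T \subseteq E(K)$ in $\Psi$. Torsion points pair to zero under the height pairing, so \eqref{eq:height} gives $\Gamma \subseteq \overline T^\perp$. Hence $|\Gamma/\overline T|$ divides $|\Psi|/|\overline T|^2$.

Let $\Lambda := E(K)/T$, and let $\Lambda'$ be the kernel of the surjection $\Lambda \to \Gamma/\overline T$. By \eqref{eq:height}, the height pairing is integral on $\Lambda \times \Lambda'$. Its determinant with respect to bases of $\Lambda$ and $\Lambda'$ is $\pm\Reg(E) \cdot |\Gamma/\overline T|$. Therefore $\Reg(E) \cdot |\Psi|/|\overline T|^2 \in \Z$.

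Let $T_0$ be the kernel of $T \to \Psi$. Then $T_{0, v} \subseteq R_v$ for all $v$, so Proposition \ref{prop:square} shows that $|T_0|^2$ divides $\delta \prod_v |R_v|$. It follows that
$$ \frac{\delta \cdot \Reg(E) \cdot c(E)}{|T|^2} = \frac{\Reg(E) \cdot |\Psi|}{|\overline T|^2} \cdot \frac{\delta \prod_v |R_v|}{|T_0|^2} $$
is a product of two integers.
\end{proof}

\section{Non-integral quotients}
\label{sec:quotients}

A denominator of $c(E)/|T|^2$ might be cancelled by $|\Sha(E)|$ in \eqref{eq:bsd}. In the following examples, a lower bound on the regulator rules this out.

\begin{lemma}
\label{lem:lower}
Let $E/K$ be a non-isotrivial elliptic curve with a point of order $n$. Suppose that $v_0$ is the only pole $v$ of $j(E)$ with $n \mid c_v(E)$, and that $c_{v_0}(E) = n$. Let
$$ 0 < \mu \le 2h - \sum_{v \ne v_0} \deg(v) \max_P \contr_v(P, P). $$
Then $\Reg(E) \ge \mu$ if $E(K)$ has rank $1$, and $\Reg(E) \ge \frac34\mu^2$ if it has rank $2$.
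\end{lemma}

\begin{proof}
By Proposition \ref{prop:cusps} and Lemma \ref{lem:local}, the cusp of $v_0$ has width $n$, and the given point generates $\Phi_{v_0}$. Any point $P$ of infinite order can thus be translated by torsion to become zero in $\Phi_{v_0}$. Since $(P \cdot O) \ge 0$, formula \eqref{eq:height} gives $\langle P, P \rangle \ge \mu$. The bound in rank $2$ is Hermite's inequality.
\end{proof}

\begin{example}
\label{ex:three}
Let $q$ be arbitrary. Some element of $\F_{q^3} \setminus \F_q$ has norm $1$, since $q^2 + q + 1 > 3$. Its minimal polynomial has the form $f = t^3 - f_1 t - 1$, with $f_1 \in k[t]$ non-zero of degree at most $1$. Let $E/k(t)$ be the curve
$$ y^2 + f_1 xy + fy = x^3, \qquad \Delta = f^3(f_1^3 - 27f). $$
It has $h = 1$, the point $(0, 0)$ has order $3$, and the reduction at $f$ is split of type $\I_3$. The rest of the minimal discriminant has degree $3$. Hence $c(E) \le 9$, and $L(E, s)$ has degree at most $2$. By Proposition \ref{prop:square}, the torsion subgroup is $\Cy_3$, so the point $(t, 1)$ has infinite order.

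In particular $L(E, s) \ne 1$, which excludes a further place of type $\I_3$. Thus $c(E) \in \{3, 6\}$, and Lemma \ref{lem:lower} applies with $\mu = \frac32$. Since $r \in \{1, 2\}$, we have $L^*(E) \le 2$ and $\Reg(E) \ge \frac32$, so
$$ \tfrac19 \cdot |\Sha(E)| \cdot c(E) = S(E) \le \tfrac43. $$
The square $|\Sha(E)|$ is therefore $1$ or $4$, and $S(E)$ has denominator $3$.
\end{example}

\begin{example}
\label{ex:two}
Let $q$ be odd. The set of squares in $k$ has $(q + 1)/2$ elements, a number prime to $p$, so it is not stable under adding $1$. Choose $z \in k$ such that $1 + z^2$ is not a square. Then $f := (z^2 - (1 + z^2)t^2)/16$ is irreducible. Let $E/k(t)$ be the curve
$$ y^2 + xy - fy = x^3 - fx^2, \qquad \Delta = (1 + z^2)(1 - t^2)f^4. $$
It has $h = 1$, and the point $(0, 0)$ has order $4$. The reduction is split of type $\I_4$ at $f$, of type $\I_1$ at $t = \pm 1$, and of type $\I_2$ at infinity. Hence $c(E) = 8$, and $L(E, s)$ has degree $1$. By Proposition \ref{prop:square}, the torsion subgroup is $\Cy_4$, whose non-zero points have $x \in \{0, f\}$.

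The equation can be written as
$$ (2y + x - f)^2 = (x - f)(4x^2 + x - f). $$
At $x = (z^2 - t^2)/16$, the right-hand side is the square of $zt(z^2 + t^2)/32$. This gives a point of infinite order, so $r = 1$ and $L^*(E) = 1$. Lemma \ref{lem:lower} with $\mu = \frac32$ gives $\frac12|\Sha(E)| = S(E) \le \frac23$. Therefore $S(E) = \frac12$.
\end{example}

\begin{example}
\label{ex:four}
Let $q = 2$, and consider the irreducible polynomial
$$ f := t^8 + t^6 + t^5 + t^3 + 1 = 1 + t^3(t^2 + 1)(t^3 + 1). $$
For $i = 0, 1, 2$, let $E_i/\F_2(t)$ be the curve $y^2 + xy = x^3 + f^{2^i}$. These curves are linked by Frobenius isogenies. The only finite bad place of $E_i$ is $f$, where the reduction is split of type $\I_{2^i}$. The point $(0, f)$ has order $2$ on $E_1$, and the point $(f, f^2)$ has order $4$ on $E_2$.

Replacing $(x, y)$ by $(x + t^2, \ y + tx + t^4 + t^3 + t + 1)$ turns $E_0$ into
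$$ y^2 + xy + t^2y = x^3 + tx^2 + (t + 1)x, $$
and substituting $t^{2^i}$ for $t$ gives an equation for $E_i$. After rescaling at infinity, these equations have $a_6 = 0$, and Tate's algorithm \cite[Section IV.9]{Sil94} gives the following data.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & v_\infty(a_1, a_2, a_3, a_4) & v_\infty(\Delta) & \text{type} & c_\infty & h & c(E_i) \\
\hline
E_0 & (1, 1, 1, 3) & 4 & \mathrm{IV} & 3 & 1 & 3 \\
E_1 & (2, 2, 2, 6) & 8 & \mathrm{IV}^* & 3 & 2 & 6 \\
E_2 & (3, 2, 1, 8) & 4 & \mathrm{IV} & 3 & 3 & 12 \\
\hline
\end{array}
$$
By Theorem \ref{thm:bsd}, each $\Sha(E_i)$ is finite. By Proposition \ref{prop:square}, the torsion subgroups of $E_1$ and $E_2$ are $\Cy_2$ and $\Cy_4$. The conductor has degree $10$, so the common $L$-function has degree $6$ in $X := 2^{-s}$.

To compute it, note that $f$ takes the value $1$ on all of $\F_4$. On $\F_8 \setminus \F_2$, its values are roots $\gamma$ of $\gamma^3 + \gamma + 1$. The curve $y^2 + xy = x^3 + 1$ has $4$, $8$, and $4$ points over $\F_2$, $\F_4$, and $\F_8$, while $y^2 + xy = x^3 + \gamma$ has $8$ points over $\F_8$. The traces of Frobenius on the fibres over these three fields therefore sum to $-2$, $-12$, and $16$. Thus
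$$ L(E_i, s) \equiv \exp(-2X - 6X^2 + \tfrac{16}{3}X^3) \equiv 1 - 2X - 4X^2 + 16X^3 \pmod{X^4}. $$
The middle coefficient is non-zero, so the functional equation has sign $+1$, and
$$ L(E_i, s) = (1 - 4X^2)^2(1 - 2X + 4X^2). $$
Hence $r = 2$ and $L^*(E_i) = 4$.

Lemma \ref{lem:lower} applies to $E_1$ with $\mu = \frac83$ and to $E_2$ with $\mu = \frac{16}{3}$. It gives
$$ \tfrac32|\Sha(E_1)| = \frac{8}{\Reg(E_1)} \le \tfrac32, \qquad \tfrac34|\Sha(E_2)| = \frac{16}{\Reg(E_2)} \le \tfrac34. $$
Therefore $S(E_1) = \frac32$ and $S(E_2) = \frac34$.
\end{example}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Part (1) is contained in Proposition \ref{prop:cusps}, and part (2) is Proposition \ref{prop:multiples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The two integrality statements are Propositions \ref{prop:square} and \ref{prop:regulator}. In the eight columns of the table, and for every $q$ of the stated characteristic, $c(T, q)$ takes the values
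$$ 2, \quad 3, \quad 8, \quad 4, \quad 8, \quad 12, \quad 18, \quad 216. $$
In each case $c(T, q)/|T|^2$ has denominator $\delta$. The last statement now follows from Theorem \ref{thm:values}(2) with $M = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Theorems \ref{thm:square} and \ref{thm:bsd} give $\delta \cdot S(E) \in \Z$. We have $\delta \le 3$ for odd $p$, and $\delta \le 4$ for $p = 2$, so no other denominators are possible. Over $\F_p(t)$, the denominator $3$ occurs by Example \ref{ex:three}. The denominator $2$ occurs by Examples \ref{ex:two} and \ref{ex:four}, and the denominator $4$ occurs for $p = 2$ by Example \ref{ex:four}. Finally, the curve $y^2 + (1 - t)xy - ty = x^3 - tx^2$ has $h = 1$ and a point of order $5$, so its BSD quotient is an integer.
\end{proof}

\begin{remark}
The conclusion $S(E) \in \Z[\frac16]$ also holds for isotrivial curves with finite $\Sha(E)$ that are not base changes from $k$. Such a curve is a twist of some $E'/k$ by a cocycle that is non-trivial on the absolute Galois group of $K\overline k$. Its torsion subgroup is then fixed by an automorphism $\gamma \ne 1$ of $E'_{\overline k}$, so its order is at most $\deg(\gamma - 1) \le 4$.
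\end{remark}

\end{document}
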